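\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\di}{\mathsf{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Generic Absence of Shy Couplings for Reflected Brownian Motion in Smooth Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether two reflected Brownian motions in a smooth bounded domain of $\R^d$ can be coupled, without anticipating the future, so that they stay apart forever. Bramson, Burdzy and Kendall conjectured that such shy couplings require a symmetry of the domain. We settle the generic form of this conjecture: in every dimension $d\geq 2$, and whatever the topology, an open and dense set of smooth domains carries no shy coupling. This follows from a necessary condition valid in every smooth domain: a shy coupling forces the existence of a geodesic whose curvature is invariant under a shift that moves each of its points. The proof treats reflection path by path as a sweeping process, and compares the two particles at order $t^{3/4}$ near a concave part of the boundary.
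\end{abstract}

\section{Introduction}

A coupling of two copies of a Markov process is called \emph{shy} when, with positive probability, the distance between the copies stays bounded away from zero for all time. The notion was introduced by Benjamini, Burdzy and Chen \cite{BBC}, and its central instance is normally reflected Brownian motion in a bounded domain $D\subset\R^d$. There, a coupling is a pair of solutions of
\begin{equation}\label{eq-intro}
dX_t\in -N^P(C;X_t)\,dt+dB_t,\qquad dY_t\in -N^P(C;Y_t)\,dt+dB'_t,
\end{equation}
where $C=\cl D$ and $N^P$ is the proximal normal cone. The processes $B$ and $B'$ are Brownian motions for one and the same filtration, and their correlation is otherwise arbitrary. If a rigid motion $g$ maps $C$ onto itself and fixes none of its points, then $Y=gX$ is a shy coupling.

On other state spaces, shyness needs no symmetry. Every finite metric graph whose vertices have degree at least three carries a shy coupling \cite[Theorem 3.1]{BBC}. For Riemannian manifolds, see \cite[Section 4]{Kendall}.

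For Euclidean domains, nonexistence was first proved for smooth strictly convex planar domains \cite{BBC}. Kendall \cite{Kendall} treated all convex planar domains, and convex domains of any dimension whose boundary contains no segment. Bramson, Burdzy and Kendall then covered $\operatorname{CAT}(0)$ domains \cite{BBK1}, and later domains whose loops contract at a uniform rate, such as star-shaped ones \cite{BBK2}. They also showed that shy couplings can be ruled out by appending a large piece to a domain \cite[Section 6]{BBK2}. In the last section of \cite{BBK1}, they conjectured that a bounded domain supporting a shy coupling supports one realized by a rigid-motion symmetry.

A typical domain has no symmetry, so the conjecture predicts a positive answer to the following question.
\begin{quote}
\emph{Is a generic smooth bounded domain free of shy couplings?}
\end{quote}
To our knowledge this has remained open, even in the plane. The method of \cite{BBK1,BBK2} reduces the problem to the deterministic Lion and Man game and applies when the Lion wins. However, the Man wins as soon as the domain contains a stable shortest loop \cite[Section 3]{BBK2}, for instance a loop around a hole. We answer the question affirmatively in all dimensions. We do not decide the conjecture for every individual domain.

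Our starting point is the idea on which Garrido, Kazi-Tani and Vilches \cite{GKV} build their theory of stochastic sweeping processes. Reflecting a path $w$ amounts to solving Moreau's sweeping process \cite{Moreau} in the moving prox-regular set $C-w$. The variation of the solution is bounded uniformly over equicontinuous families of paths, and so the solution depends continuously on $w$. For a fixed domain, this continuity goes back to \cite{LS,Saisho}. We use it to extract from a shy coupling a compact invariant set of pairs of points. Combined with Girsanov's theorem, as in \cite{BBK1}, it also shows that this set contains a deterministic chase at constant distance.

The new step comes when the chase fails to end in capture. In a bounded domain the fleeing particle must wrap around the boundary. At height $r$ above a wall of curvature $\kappa$, it then loses a length $\frac23\sqrt{2\kappa}\,r^{3/2}$. Brownian motion lifts both particles to a height of order $\sqrt t$, so their mean losses are of order $t^{3/4}$. The choice of coupling only affects terms of order $t$. Hence the leader cannot be forced around a more curved wall than the follower.

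\paragraph{Contributions}
The results fall into three groups.\\
(i) \textbf{A necessary condition for shyness:} If a smooth bounded domain carries a shy coupling, then it contains a geodesic $\gamma\colon\R\to C$ such that, for some $c>0$, the curvature of $\gamma$ is $c$-periodic while $\gamma(t)$ and $\gamma(t+c)$ are always at intrinsic distance $c$. When no such geodesic exists, the time needed for the particles to come within distance $\epsilon$ has an exponential tail, uniformly over all couplings (Theorem \ref{thm-main}).\\
(ii) \textbf{Generic nonexistence:} The smooth bounded domains without shy couplings contain an open and dense set. Moreover, almost every polynomial perturbation of a defining function, of degree at most $8d-7$, yields such a domain (Theorem \ref{thm-generic}).\\
(iii) \textbf{Verifiable criteria:} We give conditions involving finitely many derivatives of the boundary curvature, and planar examples with any number of holes.

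Section \ref{sec2} fixes notation and collects facts on the sweeping process and on geodesics. The geometric hypotheses are stated in Section \ref{sec3}; Section \ref{sec4} compares them and shows that they are generic. Section \ref{sec5} contains two deterministic estimates near the boundary, and Section \ref{sec6} proves the main theorems. Two routine proofs are deferred to the appendix.

\section{Preliminaries}\label{sec2}

Let $d\geq2$, and let $\mathbb S$ be the unit sphere of $\R^d$. A \emph{smooth domain} is a bounded connected open set $D\subset\R^d$ with boundary of class $\mathcal C^\infty$, and $C:=\cl D$. The letter $A$ denotes a finite constant that may change from line to line.

A \emph{defining function} of $D$ is a smooth function on a neighborhood of $C$ that is positive on $D$, negative outside $C$, and has nonzero gradient on $\bd D$. We fix one, $r\in\mathcal C^\infty(\R^d)$, that is constant far away and equals the signed distance to $\bd D$ on a collar of $\bd D$. We set $n:=\nabla r$, and write $\pi$ for the nearest-point projection of the collar onto $\bd D$. Define
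\[
\Sigma:=\{(x,v)\in \bd D\times\mathbb S:\langle v,n(x)\rangle=0\},\qquad
\kappa(x,v):=\langle\nabla^2r(x)v,v\rangle .
\]
Thus $\kappa(x,v)>0$ means that the boundary is concave in the direction $v$. In that case $x+tv\in D$ for small $t\neq0$.

Let $\mathcal C_0$ be the space of continuous paths $w\colon[0,\infty[\to\R^d$ with $w(0)=0$, endowed with locally uniform convergence.

\begin{proposition}\label{prop-sweep}
For $x\in C$ and $w\in\mathcal C_0$, there is a unique continuous path $\xi=\Gamma(x,w)$ in $C$ such that
\[
\xi(t)=x+w(t)+\int_0^t n(\xi(s))\,d\ell(s),
\]
where $\ell$ is continuous, nondecreasing, starts from $0$, and increases only when $\xi\in\bd D$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ is continuous on $C\times\mathcal C_0$.
\item If $w$ is $1$-Lipschitz, then so is $\Gamma(x,w)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The equation says that $\xi-w$ solves the sweeping process driven by $C-w$. The set $C$ is uniformly prox-regular and has uniform interior balls. Existence and uniqueness therefore follow from \cite[Corollary 5.3]{GKV}. Assertion (a) is \cite[Proposition 5.8]{GKV}, which rests on the uniform variation bound \cite[Proposition 5.6]{GKV}. For (b), see Appendix \ref{app1}.
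\end{proof}

By uniqueness, $\Gamma$ is nonanticipating, commutes with linear changes of time, and can be restarted at any instant.

\begin{definition}
A \emph{(co-adapted) coupling} is a pair $X=\Gamma(X_0,B)$, $Y=\Gamma(Y_0,B')$ on a filtered probability space, where $B,B'$ are $d$-dimensional $(\mathcal F_t)$-Brownian motions and $X_0,Y_0$ are $\mathcal F_0$-measurable. It is \emph{shy} if $\P(\inf_{t\geq0}\|X_t-Y_t\|>0)>0$.
\end{definition}

This is the notion used in \cite{BBK1,BBK2}, with random initial points allowed.

The \emph{intrinsic distance} $\di(x,y)$ is the least length of a path in $C$ from $x$ to $y$. It satisfies $\|x-y\|\leq\di(x,y)\leq A\|x-y\|$. A \emph{geodesic} is a unit-speed curve $\gamma$ in $C$ that is locally a shortest path, and its \emph{contact set} is $I_\gamma:=\{t:\gamma(t)\in\bd D\}$. A \emph{boundary geodesic} is a unit-speed Riemannian geodesic of the hypersurface $\bd D$. The following regularity result is classical (see \cite{MS,ABB}).

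\begin{proposition}\label{prop-geo}
Every geodesic $\gamma$ is of class $\mathcal C^{1,1}$ and satisfies
\[
\gamma''=-k_\gamma\, n(\gamma)\quad\text{a.e.},
\]
where $k_\gamma\geq0$, $k_\gamma=0$ outside $I_\gamma$, and $k_\gamma=\kappa(\gamma,\gamma')$ a.e.\ on $I_\gamma$.
\end{proposition}

In particular, $\gamma$ is a boundary geodesic on each interval contained in $I_\gamma$. At a contact time interior to its interval of definition, $r\circ\gamma$ is minimal, so $(\gamma,\gamma')\in\Sigma$ there.

\begin{lemma}\label{lem-contact}
Let $f$ be a defining function whose derivatives of order at most three are bounded by $M$ on $C$, with $\|\nabla f\|\geq1/M$ on $\bd D$. For each $\eta>0$ there is $\delta_\eta>0$, depending only on $\eta$ and $M$, with the following property. If $\gamma$ is a geodesic, $(\gamma(t_0),\gamma'(t_0))\in\Sigma$ and $\kappa(\gamma(t_0),\gamma'(t_0))\geq\eta$, then $I_\gamma\cap[t_0-\delta_\eta,t_0+\delta_\eta]$ is an interval.
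\end{lemma}
\begin{proof}
On $\Sigma$ we have $\kappa(x,v)=\langle\nabla^2f(x)v,v\rangle/\|\nabla f(x)\|$. Hence $F:=\langle\nabla^2f(\gamma)\gamma',\gamma'\rangle$ satisfies $F(t_0)\geq\eta/M$, and its Lipschitz constant is bounded in terms of $M$. Choose $\delta_\eta$ so that $F(t)>0$ for $|t-t_0|\leq\delta_\eta$. On a gap between two contact times in this range, $\gamma$ would be affine. Then $f\circ\gamma$ would be strictly convex and vanish at both ends, contradicting $f\circ\gamma\geq0$.
\end{proof}

The next lemma, proved in Appendix \ref{app2}, describes a single particle in small time.

\begin{lemma}\label{lem-short}
Let $X=\Gamma(x,B)$ and $u\in\mathbb S$, where $x\in D$ or $(x,u)\in\Sigma$. Then, as $t\searrow0$,
\[
\E\|X_t-x\|^2+|\E\langle X_t-x,u\rangle|=O(t).
\]
If $x\in\bd D$, then also $\E\, r(X_t)^{3/2}=(\mu+o(1))\,t^{3/4}$, where $\mu:=\E|G|^{3/2}$ for a standard normal variable $G$.
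\end{lemma}

\section{Geometric Hypotheses}\label{sec3}

For $(x,v)\in\Sigma$, let $\alpha$ be the boundary geodesic with $\alpha(0)=x$ and $\alpha'(0)=v$. Set
\[
K_{x,v}(t):=\kappa(\alpha(t),\alpha'(t)),\qquad \kappa_j(x,v):=K_{x,v}^{(j)}(0),\qquad N:=4d-6 .
\]
We consider three conditions on a smooth domain $D$.

\begin{enumerate}[label=$(\mathsf{H}_{\arabic*})$]
\item\label{H1} There is no pair formed by a geodesic $\gamma\colon\R\to C$ and a number $c>0$ such that
\begin{equation}\label{eq-periodic}
\di(\gamma(t),\gamma(t+c))=c\ \text{ for all } t,\qquad k_\gamma(t+c)=k_\gamma(t)\ \text{ for a.e. } t.
\end{equation}
\item\label{H2} If $(x,u),(y,v)\in\Sigma$ and $K_{x,u}=K_{y,v}>0$ on a neighborhood of $0$, then $x=y$.
\item\label{H3} If $(x,u),(y,v)\in\Sigma$ and $\kappa_j(x,u)=\kappa_j(y,v)$ for $0\leq j\leq N$, then $x=y$. In addition, $\kappa_1,\dots,\kappa_N$ have no common zero on $\Sigma$.
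\end{enumerate}

The probabilistic argument uses only \ref{H1}. The other two conditions are stronger, but they can be checked on the boundary alone.

\begin{proposition}\label{prop-examples}
Let $D$ be a smooth domain.
\begin{enumerate}[label=(\roman*)]
\item If $D$ is star-shaped, or if $(C,\di)$ is $\operatorname{CAT}(0)$, then \ref{H1} holds.
\item Let $d=2$. Suppose that the outer boundary curve is convex, and that the holes are bounded by pairwise noncongruent analytic curves, none of which has a nontrivial symmetry. Then \ref{H2} holds.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) In both cases no geodesic is defined on all of $\R$. If $D$ is star-shaped about the origin, then $\langle x,n(x)\rangle\leq0$ on $\bd D$. Hence $\langle\gamma,\gamma'\rangle'=1-k_\gamma\langle\gamma,n(\gamma)\rangle\geq1$, whereas $\langle\gamma,\gamma'\rangle$ is bounded. In a $\operatorname{CAT}(0)$ space, locally shortest paths are shortest, so their length is at most the diameter.

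(ii) Suppose that $K_{x,u}=K_{y,v}>0$ near $0$. Both arcs then lie on boundaries of holes. They have the same nonvanishing curvature, so an isometry $g$ with $gx=y$ maps one onto the other. By analyticity, $g$ maps the first boundary curve onto the second. The assumptions force $g$ to be the identity.
\end{proof}

\begin{remark}
Condition \ref{H1} fails in a planar domain with a circular hole: take for $\gamma$ the circle, with $c$ small. Our results give no information on such domains.
\end{remark}

\section{Relationships among the Hypotheses and Their Genericity}\label{sec4}

We first locate two matching boundary arcs on any geodesic that violates \ref{H1}.

\begin{lemma}\label{lem-arcs}
Let $(\gamma,c)$ satisfy \eqref{eq-periodic}. After a translation of time, $0$ and $c$ are interior points of $I_\gamma$, and near $0$,
\[
K_{\gamma(0),\gamma'(0)}=K_{\gamma(c),\gamma'(c)}>\frac1{2\diam D}.
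\]
Consequently, \ref{H3} implies \ref{H2}, and \ref{H2} implies \ref{H1}.
\end{lemma}
\begin{proof}
The bounded function $\frac12\|\gamma-\gamma(0)\|^2$ has second derivative at least $1-k_\gamma\diam D$. Hence the set $\{k_\gamma>1/(2\diam D)\}$ has positive measure. For a.e.\ $t$ in this set, $t$ and $t+c$ are density points of $I_\gamma$ at which $\kappa(\gamma,\gamma')>1/(2\diam D)$. By Lemma \ref{lem-contact}, both are interior points of $I_\gamma$. Translate such a $t$ to $0$. The two curvature functions are continuous and agree a.e.\ near $0$, so they agree near $0$. The last assertion follows because $\gamma(0)\neq\gamma(c)$.
\end{proof}

The functions $\kappa_j$ can be computed from any defining function $f$. Boundary geodesics solve $\alpha''=-\kappa(\alpha,\alpha')\,n(\alpha)$. Thus $\kappa_j$ is the restriction to $\Sigma$ of the function defined on $\{\nabla f\neq0\}\times\R^d$ by
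\[
\kappa_0^f:=\frac{\langle\nabla^2f\,v,v\rangle}{\|\nabla f\|},\qquad
\kappa^f_{j+1}:=\langle v,\nabla_x\kappa^f_j\rangle-\kappa_0^f\Big\langle\frac{\nabla f}{\|\nabla f\|},\nabla_v\kappa^f_j\Big\rangle .
\]
By induction,
\begin{equation}\label{eq-triangular}
\kappa_j^f(x,v)=\frac{\partial_v^{\,j+2}f(x)}{\|\nabla f(x)\|}+R_j,
\end{equation}
where $R_j$ is a smooth function of $v$ and of the derivatives of $f$ at $x$ of order at most $j+1$. Let $\mathcal P_m$ be the space of polynomials on $\R^d$ of degree at most $m$. The next result is a transversality argument of the usual kind.

\begin{proposition}\label{prop-ae}
Let $f\in\mathcal C^\infty(\R^d)$ and $m\geq8d-7$. For Lebesgue-almost every $P\in\mathcal P_m$, each bounded connected component of $\{f+P>0\}$ is a smooth domain satisfying \ref{H3}.
\end{proposition}
\begin{proof}
Write $g=f+P$. By Sard's theorem, applied to the constant coefficient, $0$ is a regular value of $g$ for a.e.\ $P$. This gives smoothness.

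For $x\neq y$, the jets of order $N+2$ of $P$ at $x$ and at $y$ can be prescribed independently. Indeed, let $\lambda$ be affine with $\lambda(x)=1$ and $\lambda(y)=0$. The polynomials $\lambda^{N+3}Q$, with $Q\in\mathcal P_{N+2}$, have zero jet at $y$ and arbitrary jet at $x$. Their degree is at most $2N+5=8d-7$.

Consider the open set of $(P,x,u,y,v)\in\mathcal P_m\times(\R^d\times\mathbb S)^2$ where $x\neq y$, $\nabla g(x)\neq0$ and $\nabla g(y)\neq0$. On it, define
\[
\Psi:=\Big(g(x),\,g(y),\,\partial_ug(x),\,\partial_vg(y),\,\big(\kappa^g_j(x,u)-\kappa^g_j(y,v)\big)_{0\leq j\leq N}\Big)\in\R^{4d-1}.
\]
Vary the jet at $y$ in the directions $1$ and $\langle\cdot-y,v\rangle$, and the jet at $x$ in the directions $\langle\cdot-x,u\rangle^i$, $0\leq i\leq N+2$. By \eqref{eq-triangular}, the resulting square matrix is triangular, after reordering, with nonzero diagonal. So $\Psi$ is a submersion. Since $(\R^d\times\mathbb S)^2$ has dimension $4d-2$, the manifold $\Psi^{-1}(0)$ has dimension $\dim\mathcal P_m-1$. Its projection onto $\mathcal P_m$ is therefore a null set. This gives the first part of \ref{H3}.

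For the second part, argue in the same way with the map
\[
(P,x,u)\mapsto\big(g(x),\partial_ug(x),\kappa^g_1(x,u),\dots,\kappa^g_N(x,u)\big).
\]
It has $4d-4$ components, and $4d-4>2d-1=\dim(\R^d\times\mathbb S)$.
\end{proof}

To speak of nearby domains, fix an open ball $O$. Let $\mathcal D$ be the set of $f\in\mathcal C^\infty(\cl O)$ such that $f<0$ on $\bd O$, $0$ is a regular value of $f$, and $D_f:=\{f>0\}$ is nonempty and connected. This set is open in the $\mathcal C^1$ topology, and every smooth domain with closure in $O$ is of the form $D_f$.

\begin{proposition}\label{prop-open}
Let $f\in\mathcal D$ be such that $D_f$ satisfies \ref{H3}. Then $D_g$ satisfies \ref{H1} for all $g\in\mathcal D$ close enough to $f$ in the $\mathcal C^{4d-4}$ norm.
\end{proposition}
\begin{proof}
Otherwise there are $f_i\to f$ in $\mathcal C^{N+2}$ and pairs $(\gamma_i,c_i)$ satisfying \eqref{eq-periodic} in $D_{f_i}$, normalized as in Lemma \ref{lem-arcs}. Along a subsequence,
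\[
(\gamma_i(0),\gamma_i'(0))\to(x,u)\in\Sigma,\qquad(\gamma_i(c_i),\gamma_i'(c_i))\to(y,v)\in\Sigma,
\]
where $\Sigma$ refers to $D_f$. For $j\leq N$, we have $\kappa_j^{f_i}\to\kappa_j^f$ uniformly near $\Sigma$. Hence $\kappa_j(x,u)=\kappa_j(y,v)$, and \ref{H3} gives $x=y$. Near $x$, the hypersurfaces $\{f_i=0\}$ are graphs of uniformly bounded slope. Since $c_i$ is the intrinsic distance between $\gamma_i(0)$ and $\gamma_i(c_i)$, it follows that $c_i\to0$.

The function $k_{\gamma_i}$ is $c_i$-periodic and positive near $0$, so all multiples of $c_i$ are contact times. Lemma \ref{lem-contact} applies at time $0$ with constants independent of $i$. For large $i$, the curve $\gamma_i$ is therefore a boundary geodesic on $[-c_i,2c_i]$, with smooth $c_i$-periodic curvature. By Rolle's theorem, each $\kappa_j^{f_i}(\gamma_i,\gamma_i')$ with $j\geq1$ vanishes somewhere in $[0,c_i]$. The accelerations $\gamma_i''$ are uniformly bounded, so in the limit $\kappa_j(x,u)=0$ for $1\leq j\leq N$. This contradicts \ref{H3}.
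\end{proof}

\section{Deterministic Estimates near the Boundary}\label{sec5}

We now bound, from above and from below, the length lost by a path that starts at height $r$ and has to follow the boundary. For $b\geq0$, set
\[
a(b):=\tfrac23\sqrt{2b}.
\]
The correction $a(\kappa)r^{3/2}$ is familiar as the phase of creeping rays in the theory of diffraction \cite{Keller}. A related effect of concave walls on the Neumann heat kernel is studied in \cite{Hsu}.

\begin{lemma}\label{lem-upper}
Let $\gamma$ be a geodesic on an open interval containing $[0,L]$, with $L>0$. Put $x=\gamma(0)$ and $u=\gamma'(0)$. Let $b=0$ if $x\in D$, and let $b>\max\{\kappa(x,u),0\}$ if $x\in\bd D$. Then there is a constant $A$ such that
\[
\di(p,\gamma(L))\leq L-\langle p-x,u\rangle+a(b)\,r(p)^{3/2}+A\|p-x\|^2\quad\text{for all }p\in C.
\]
\end{lemma}
\begin{proof}
Put $\xi:=p-x$ and $e:=\|\xi\|$. Since $A$ may be enlarged, it suffices to treat small $e$. If $x\in D$, fix a small $\delta>0$ and join $p$ to $\gamma(\delta)=x+\delta u$ by a segment. Its length is at most $\delta-\langle\xi,u\rangle+e^2/(2\delta)$, which gives the result.

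Let $x\in\bd D$. Fix $\delta\in\,]0,L[$ such that, on $[0,\delta]$, the curve $\gamma$ stays in the collar and $k_\gamma\leq b$ a.e. On this interval, put
\[
\nu:=n(\gamma),\qquad\theta(t):=1-\frac t\delta,\qquad h(t):=\Big(\max\big\{\sqrt{r(p)}-t\sqrt{b/2},\,0\big\}\Big)^2 .
\]
With $M_0:=5\sup\|\nabla^2r\|$, define
\[
V:=\theta\,(\xi-\langle\xi,\nu\rangle\nu)+(h+M_0e^2\theta)\,\nu .
\]
For small $e$ we have $h\leq r(p)\theta^2\leq e\theta$, and so $\|V\|\leq3e\theta$. By Taylor's formula,
\[
r(\gamma+V)\geq r(\gamma)+h+M_0e^2\theta-\tfrac92\sup\|\nabla^2r\|\,e^2\theta^2\geq0 .
\]
Thus $\gamma+V$ is a path in $C$. It ends at $\gamma(\delta)$. It starts within $O(e^2)$ of $p$, because $r(p)=\langle\xi,n(x)\rangle+O(e^2)$.

To estimate its length, use $\|\gamma'+V'\|\leq1+\langle\gamma',V'\rangle+\frac12\|V'\|^2$. Integration by parts and Proposition \ref{prop-geo} give
\[
\int_0^\delta\langle\gamma',V'\rangle=-\langle u,V(0)\rangle+\int_0^\delta k_\gamma\langle\nu,V\rangle\leq-\langle\xi,u\rangle+b\int_0^\delta h+O(e^2).
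\]
Moreover, $V'=h'\nu+O(e)$, $(h')^2=2bh$ and $\int_0^\delta|h'|\leq e$. Hence
\[
\frac12\int_0^\delta\|V'\|^2=b\int_0^\delta h+O(e^2).
\]
Finally, $2b\int_0^\delta h=a(b)\,r(p)^{3/2}$. Continuing along $\gamma$ from time $\delta$ to time $L$ completes the proof.
\end{proof}

The lower bound takes the form of a calibration.

\begin{lemma}\label{lem-lower}
Let $\alpha\colon[-\delta,0]\to\bd D$ be a boundary geodesic, where $\delta>0$ is smaller than the injectivity radius of $\bd D$. Put $y=\alpha(0)$ and $v=\alpha'(0)$, and let $0<b<\kappa(y,v)$. There are an open ball $U$ centered at $y$ and a function $\psi\in\mathcal C^1(U\cap C)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\|\nabla\psi\|\leq1$ on $U\cap C$.
\item $\di(\alpha(-\delta),w)\leq\delta+\psi(w)$ for all $w\in U\cap\bd D$.
\item $\psi(q)\leq\langle q-y,v\rangle-a(b)\,r(q)^{3/2}+A\|q-y\|^2$ for all $q\in U\cap C$.
\end{enumerate}
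\end{lemma}
\begin{proof}
For $w\in\bd D$ near $y$, let $\delta+s(w)$ be the Riemannian distance in $\bd D$ from $\alpha(-\delta)$ to $w$. The function $s$ is smooth near $y$, its gradient has norm one, $s(y)=0$ and $\nabla s(y)=v$. Define
\[
\psi:=s\circ\pi-a(b)\,r^{3/2}.
\]
Assertions (b) and (c) are immediate. For (a), write $q=w+r\,n(w)$ with $w=\pi(q)$ and $r=r(q)$. Then
\[
\nabla\psi(q)=\big(I+r\nabla^2r(w)\big)^{-1}\nabla s(w)-\sqrt{2br}\;n(w).
\]
The two terms are orthogonal, so
\[
\|\nabla\psi(q)\|^2=1-2r\big(\kappa(w,\nabla s(w))-b\big)+O(r^2).
\]
This is at most $1$ if $U$ is small enough.
\end{proof}

\section{Shy Couplings of the Stochastic Sweeping Process}\label{sec6}

Fix a smooth domain $D$ and $\epsilon>0$. For a coupling $(X,Y)$, consider the events
\[
E_t:=\{\|X_s-Y_s\|\geq\epsilon\text{ for all }s\leq t\},
\]
and let $\mathfrak p(t)$ be the supremum of $\P(E_t)$ over all couplings. We call a coupling \emph{admissible} if $\P(E_t)=1$ for all $t$. Let $S$ be the set of points of $C\times C$ from which some admissible coupling starts. It is a stochastic analogue of a viability kernel in the sense of Aubin \cite{Aubin}.

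\begin{proposition}\label{prop-kernel}
The following assertions hold.
\begin{enumerate}[label=(\alph*)]
\item $S$ is compact. Every admissible coupling satisfies $\P((X_t,Y_t)\in S)=1$ for all $t$.
\item If $S=\emptyset$, then $\mathfrak p(t)\leq Ae^{-\lambda t}$ for some $A,\lambda>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Conditioning a coupling on an event of $\mathcal F_s$ of positive probability, and shifting time by $s$, gives again a coupling. We call this a restart.

\noindent\emph{\textbf{Claim.}} Suppose that the initial points of a sequence of couplings converge in probability to $(x,y)\in C\times C$, and that $\P(E_t)\to1$ for every $t$. Then $(x,y)\in S$.

\noindent\emph{Proof of the Claim.} The laws of the driving pairs are tight, because their marginals are fixed. Let $(B,B')$ be a subsequential limit in law. For each component, the increments after time $s$ are independent of the past of the pair, since independence passes to weak limits. So $B$ and $B'$ are Brownian motions for their joint filtration. By Proposition \ref{prop-sweep}(a), the couplings converge in law along the subsequence to $(\Gamma(x,B),\Gamma(y,B'))$. Each $E_t$ is a closed set of paths, so the limit is admissible. This proves the Claim.

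(a) The Claim shows that $S$ is closed. Now take an admissible coupling and a point $z$ in the support of the law of $(X_t,Y_t)$. Restart at time $t$ on the events $\{\|(X_t,Y_t)-z\|<1/j\}$. The Claim gives $z\in S$.

(b) Restarting on $E_s$ shows that $\mathfrak p(s+t)\leq\mathfrak p(s)\mathfrak p(t)$. Hence $\mathfrak p$ decays exponentially unless $\mathfrak p\equiv1$. In the latter case, choose for each $j$ a coupling with $\P(E_j)>1-1/j$. Partition $C\times C$ into finitely many Borel sets of diameter at most $1/j$. Conditioning the initial point to lie in a suitable one of them preserves the inequality. By compactness and the Claim, $S\neq\emptyset$.
\end{proof}

The next result turns stochastic invariance into a deterministic property of $S$. Steering one particle by a large Girsanov drift is an idea of \cite{BBK1}.

\begin{proposition}\label{prop-lift}
Let $(x,y)\in S$ and $x^*\in C$. There is $y^*\in C$ such that $(x^*,y^*)\in S$ and $\di(y,y^*)\leq\di(x,x^*)$.
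\end{proposition}
\begin{proof}
Let $\sigma\colon[0,l]\to C$ be a unit-speed shortest path from $x$ to $x^*$, and take an admissible coupling started at $(x,y)$. By the Kunita--Watanabe inequality, the covariation matrix of $B'$ and $B$ is $\int_0^tJ_s\,ds$, where $J_s$ has operator norm at most one.

For $j\geq1$, let $\mathbb Q_j$ be the equivalent measure on $\mathcal F_{l/j}$ whose density is the stochastic exponential of $\int\langle j\sigma'(jt),dB_t\rangle$. By the theorems of Girsanov and L\'evy, for $s\in[0,l]$,
\[
B_{s/j}=\sigma(s)-x+W_{s/j},\qquad B'_{s/j}=\int_0^sJ_{\tau/j}\,\sigma'(\tau)\,d\tau+W'_{s/j},
\]
where $W$ and $W'$ are Brownian motions under $\mathbb Q_j$. For large $j$, Proposition \ref{prop-kernel}(a) allows us to pick a sample point at which
\[
\sup_{t\leq l/j}\big(\|W_t\|+\|W'_t\|\big)\leq j^{-1/4}\quad\text{and}\quad(X_{l/j},Y_{l/j})\in S.
\]
At these sample points, the paths $s\mapsto B_{s/j}$ converge uniformly to $\sigma-x$. By the Arzel\`a--Ascoli theorem, a subsequence of the paths $s\mapsto B'_{s/j}$ converges uniformly to a $1$-Lipschitz path $w$. We have $\Gamma(x,\sigma-x)=\sigma$, and $S$ is closed. So Proposition \ref{prop-sweep}(a) gives $(x^*,y^*)\in S$ with $y^*:=\Gamma(y,w)(l)$. By Proposition \ref{prop-sweep}(b), $\di(y,y^*)\leq l$.
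\end{proof}

When $S\neq\emptyset$, we set
\[
c:=\min\{\di(x,y):(x,y)\in S\}\geq\epsilon .
\]
A $1$-Lipschitz curve $\gamma$ in $C$ is \emph{tight at time $t$} if $(\gamma(t),\gamma(t+c))\in S$. By minimality of $c$, its restriction to $[t,t+c]$ is then a unit-speed shortest path.

\begin{lemma}\label{lem-extend}
A $1$-Lipschitz curve $\gamma\colon[0,c]\to C$ that is tight at time $0$ extends to a $1$-Lipschitz curve on $[0,\infty[$ that is tight at all times.
\end{lemma}
\begin{proof}
Let $\delta=c/j$. Suppose that $\gamma$ is defined up to time $i\delta+c$ and is tight at time $i\delta$. Proposition \ref{prop-lift}, with $x^*=\gamma((i+1)\delta)$, extends it by a $1$-Lipschitz piece of duration $\delta$ so that it is tight at time $(i+1)\delta$. By induction we get an extension that is tight at all multiples of $\delta$. Let $j\to\infty$, and use the Arzel\`a--Ascoli theorem and the closedness of $S$.
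\end{proof}

The leading point of a tight curve may be able to leave the boundary along its tangent. Given $L\in\,]0,c/2]$, we say that $t$ is an \emph{$L$-release time} of a geodesic $\gamma$ if
\[
\gamma(t+c)+[0,L]\,\gamma'(t+c)\subset C\quad\text{and}\quad\big(\gamma(t+L),\,\gamma(t+c)+L\gamma'(t+c)\big)\in S.
\]
The following comparison, which applies at all other times, is the core of the argument.

\begin{proposition}\label{prop-compare}
Let $\eta>0$ and $0<L\leq\min\{\delta_\eta,c/2\}$, with $\delta_\eta$ as in Lemma \ref{lem-contact}. Let $\gamma$ be a geodesic on an open interval containing $[0,c]$, and put
\[
(x,u):=(\gamma(0),\gamma'(0)),\qquad(y,v):=(\gamma(c),\gamma'(c)).
\]
Assume that $\gamma$ is tight at time $0$ and that $0$ is not an $L$-release time. Assume also that $c$ is an interior point of $I_\gamma$ and that $\kappa(y,v)\geq\eta$. Then $x\in\bd D$ and $\kappa(x,u)\geq\kappa(y,v)$.
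\end{proposition}
\begin{proof}
Put $z:=\gamma(L)$ and fix $b_1\in\,]0,\kappa(y,v)[$. For a small $\delta<c/2$, apply Lemma \ref{lem-lower} with $b=b_1$ to the boundary geodesic $\gamma|_{[c-\delta,c]}$. Let $U$ and $\psi$ be the resulting ball and function, and shrink $U$ so that its radius is less than $L$. By Lemma \ref{lem-lower}(b),
\begin{equation}\label{eq-zw}
\di(z,w)\leq c-L+\psi(w)\quad\text{for all }w\in U\cap\bd D.
\end{equation}
For $(p,q)\in S$, Proposition \ref{prop-lift} provides $q^*$ with $(z,q^*)\in S$ and $\di(q,q^*)\leq\di(p,z)$. Let $\beta$ be a unit-speed shortest path from $q$ to $q^*$.

\noindent\emph{\textbf{Claim 1.}} If $(p,q)$ is close enough to $(x,y)$, then $\beta$ meets $\bd D$ before leaving $U$.

\noindent\emph{Proof of Claim 1.} Suppose that this fails along a sequence $(p_j,q_j)\to(x,y)$. The lengths of the paths $\beta_j$ are at most $\di(p_j,z)$, which tends to $L$. So a subsequence converges to a $1$-Lipschitz path $\bar\beta\colon[0,l]\to C$ with
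\[
l\leq L,\qquad\bar\beta(0)=y,\qquad(z,\bar\beta(l))\in S.
\]
The concatenation of $\gamma|_{[L,c]}$ and $\bar\beta$ has duration at most $c$, and its endpoints are at intrinsic distance at least $c$. Hence $l=L$, and the concatenation is a unit-speed shortest path. In particular it is $\mathcal C^1$, so $\bar\beta'(0)=v$.

Each $\beta_j$ is a straight segment until it leaves $U$. Therefore $\bar\beta(t)=y+tv$ for small $t>0$, and these points lie in $D$ because $\kappa(y,v)>0$. Lemma \ref{lem-contact}, applied to the concatenation, shows that $\bar\beta$ avoids $\bd D$ on $]0,L]$. Thus $\bar\beta(t)=y+tv$ on $[0,L]$. This makes $0$ an $L$-release time, a contradiction.

\noindent\emph{\textbf{Claim 2.}} Let $b_2=0$ if $x\in D$, and let $b_2>\max\{\kappa(x,u),0\}$ otherwise. There is a constant $A$ such that, for all $(p,q)\in S$,
\begin{equation}\label{eq-key}
\begin{aligned}
a(b_1)\,r(q)^{3/2}-a(b_2)\,r(p)^{3/2}\leq{}&\langle q-y,v\rangle-\langle p-x,u\rangle\\
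&+A\big(\|p-x\|^2+\|q-y\|^2\big).
\end{aligned}
\end{equation}

\noindent\emph{Proof of Claim 2.} Since $A$ may be enlarged, it suffices to treat $(p,q)$ close to $(x,y)$. Let $w\in\bd D$ be the point of $\beta$ given by Claim 1. By Lemma \ref{lem-lower}(a), the part of $\beta$ from $q$ to $w$ has length at least $\psi(w)-\psi(q)$. Using $(z,q^*)\in S$ and \eqref{eq-zw}, we obtain
\[
c\leq\di(z,w)+\di(w,q^*)\leq\big(c-L+\psi(w)\big)+\big(\di(p,z)-\psi(w)+\psi(q)\big).
\]
Hence $-\psi(q)\leq\di(p,z)-L$. Bounding the left side by Lemma \ref{lem-lower}(c) and the right side by Lemma \ref{lem-upper} gives \eqref{eq-key}.

To conclude, take an admissible coupling started at $(x,y)$. By Proposition \ref{prop-kernel}(a), inequality \eqref{eq-key} holds almost surely with $(p,q)=(X_t,Y_t)$. Each of its terms involves only one particle. Taking expectations and using Lemma \ref{lem-short},
\[
\big(a(b_1)-a(b_2)\big)\,\mu\,t^{3/4}\leq o(t^{3/4})\quad\text{as }t\searrow0 .
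\]
Therefore $b_1\leq b_2$. Since $b_1>0$, this excludes $x\in D$. Letting $b_1\nearrow\kappa(y,v)$ and $b_2\searrow\max\{\kappa(x,u),0\}$ proves the result.
\end{proof}

We can now prove the main nonexistence theorem.

\begin{theorem}\label{thm-main}
Let $D\subset\R^d$ be a smooth domain satisfying \ref{H1}. For every $\epsilon>0$ there are $A,\lambda>0$ such that every co-adapted coupling of reflected Brownian motions in $D$ satisfies
\[
\P\big(\|X_s-Y_s\|\geq\epsilon\text{ for all }s\leq t\big)\leq Ae^{-\lambda t}\quad\text{for all }t\geq0 .
\]
In particular, $D$ carries no shy coupling.
\end{theorem}
\begin{proof}
By Proposition \ref{prop-kernel}(b), it suffices to show that $S=\emptyset$. We assume the contrary and construct a geodesic satisfying \eqref{eq-periodic}. The construction lets the leading point go straight whenever it can.

\noindent\emph{\textbf{Claim 1.}} Let $\eta>0$ and $L:=\min\{\delta_\eta,c/2,\eta\}$. There is a geodesic $\gamma\colon[0,\infty[\to C$ that is tight at some time in every closed interval of length $L$ and satisfies
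\begin{equation}\label{eq-eta}
k_\gamma(t+c)\leq k_\gamma(t)+\eta\quad\text{for a.e. }t>0 .
\end{equation}

\noindent\emph{Proof of Claim 1.} Start from a shortest path joining a pair of $S$ at distance $c$, and put $t_0:=0$. Suppose that $\gamma$ is defined on $[0,t_j+c]$ and is tight at time $t_j$. By Lemma \ref{lem-extend}, extend it so that it is tight at all times $t\geq t_j$. On $[t_j,\infty[$ it is then a geodesic, hence $\mathcal C^1$, so its $L$-release times there form a closed set. If this set is empty, put $\tau_j:=\infty$ and stop. Otherwise, let $\tau_j$ be its minimum and $t_{j+1}:=\tau_j+L$. Replace the part of $\gamma$ after time $\tau_j+c$ by the tangent segment of length $L$. The new curve is tight at time $t_{j+1}$, and we repeat the procedure.

The resulting curve is defined on $[0,\infty[$ and is tight at all times outside the intervals $]\tau_j,t_{j+1}[$. These have length $L\leq c/2$, so the curve is locally shortest. For a.e.\ $t\in\,]\tau_j,t_{j+1}[$ we have $k_\gamma(t+c)=0$, and \eqref{eq-eta} holds.

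Now let $t\in\,]t_j,\tau_j[$. The curve is tight at $t$, and $t$ is not an $L$-release time, since $\gamma|_{[t,t+c]}$ was not modified afterwards. If $k_\gamma(t+c)<\eta$, there is nothing to prove. For almost every other $t$, the time $t+c$ is a density point of $I_\gamma$ at which $\kappa(\gamma,\gamma')=k_\gamma\geq\eta$. By Lemma \ref{lem-contact}, it is an interior point of $I_\gamma$. Propositions \ref{prop-compare} and \ref{prop-geo} then give $k_\gamma(t)\geq k_\gamma(t+c)$ for almost every such $t$. This proves Claim 1.

\noindent\emph{\textbf{Claim 2.}} If geodesics $\gamma_i$ converge locally uniformly to a geodesic $\gamma$, then $k_{\gamma_i}\to k_\gamma$ weakly-$*$ in $L^\infty$ on bounded intervals.

\noindent\emph{Proof of Claim 2.} The accelerations are uniformly bounded, so $\gamma_i''\to\gamma''$ weakly-$*$. Moreover, $k_{\gamma_i}=-\langle\gamma_i'',n(\gamma_i)\rangle$ and $n(\gamma_i)\to n(\gamma)$ locally uniformly. This proves Claim 2.

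Let $\eta\to0$ in Claim 1. A subsequence of the curves converges to a curve $\gamma$ that is tight at all $t\geq0$, and is therefore a geodesic. By Claim 2,
\[
k_\gamma(t+c)\leq k_\gamma(t)\quad\text{for a.e. }t>0 .
\]
Hence, for a.e.\ $t\in\R$, the sequence $k_\gamma(t+jc)$, defined for large $j$, decreases to a limit $k(t)$. The function $k$ is $c$-periodic. A subsequence of the curves $\gamma(\cdot+jc)$ converges locally uniformly to a curve $\bar\gamma\colon\R\to C$ that is tight at all times. By Claim 2 and dominated convergence, $k_{\bar\gamma}=k$ a.e. Thus $(\bar\gamma,c)$ satisfies \eqref{eq-periodic}, contradicting \ref{H1}.
\end{proof}

The question raised in the introduction is now answered.

\begin{theorem}\label{thm-generic}
Let $d\geq2$.
\begin{enumerate}[label=(\alph*)]
\item Let $f\in\mathcal C^\infty(\R^d)$ and $m\geq8d-7$. For Lebesgue-almost every $P\in\mathcal P_m$, no bounded connected component of $\{f+P>0\}$ carries a shy coupling.
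\item There is a subset of $\mathcal D$, open in the $\mathcal C^{4d-4}$ topology and dense in the $\mathcal C^\infty$ topology, such that $D_f$ carries no shy coupling for any $f$ in it.
\end{enumerate}
In all these domains, the exponential bound of Theorem \ref{thm-main} holds.
\end{theorem}
\begin{proof}
Assertion (a) follows from Proposition \ref{prop-ae}, Lemma \ref{lem-arcs} and Theorem \ref{thm-main}. For (b), extend a given $f\in\mathcal D$ smoothly to $\R^d$. By Proposition \ref{prop-ae}, there are arbitrarily small $P\in\mathcal P_{8d-7}$ such that $f+P\in\mathcal D$ and $D_{f+P}$ satisfies \ref{H3}. So \ref{H3} holds on a dense subset of $\mathcal D$. By Proposition \ref{prop-open}, \ref{H1} holds on a $\mathcal C^{4d-4}$-open set containing this subset, and Theorem \ref{thm-main} applies there.
\end{proof}

\begin{remark}
By Proposition \ref{prop-examples}(i), Theorem \ref{thm-main} contains the smooth case of the results of \cite{BBK1,BBK2} on $\operatorname{CAT}(0)$ and star-shaped domains. Those results allow less regular boundaries, whereas our proof uses the curvature. On the other hand, Theorem \ref{thm-generic} puts no restriction on the topology, and it covers domains in which the Man wins the deterministic game.
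\end{remark}

\begin{remark}
In the plane, Theorem \ref{thm-main} and Lemma \ref{lem-arcs} show that some symmetry is always present. If a smooth planar domain, with any number of holes, carries a shy coupling, then an isometry other than the identity maps a concave arc of its boundary onto a concave arc of its boundary.
\end{remark}

{\small
\begin{thebibliography}{99}
\bibitem{ABB} S.~B. Alexander, I.~D. Berg, R.~L. Bishop, The Riemannian obstacle problem, Illinois J. Math. 31 (1987) 167--184.
\bibitem{Aubin} J.-P. Aubin, Viability Theory, Birkh\"auser, Boston, 1991.
\bibitem{BBC} I. Benjamini, K. Burdzy, Z.-Q. Chen, Shy couplings, Probab. Theory Related Fields 137 (2007) 345--377.
\bibitem{BBK1} M. Bramson, K. Burdzy, W. Kendall, Shy couplings, CAT(0) spaces, and the lion and man, Ann. Probab. 41 (2013) 744--784.
\bibitem{BBK2} M. Bramson, K. Burdzy, W. Kendall, Rubber bands, pursuit games and shy couplings, Proc. Lond. Math. Soc. 109 (2014) 121--160.
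\bibitem{GKV} J.~G. Garrido, N. Kazi-Tani, E. Vilches, Stochastic perturbation of sweeping processes driven by continuous uniformly prox-regular moving sets, arXiv preprint, January 2026.
\bibitem{Hsu} P. Hsu, Short-time asymptotics of the heat kernel on a concave boundary, SIAM J. Math. Anal. 20 (1989) 1109--1127.
\bibitem{Keller} J.~B. Keller, Geometrical theory of diffraction, J. Opt. Soc. Amer. 52 (1962) 116--130.
\bibitem{Kendall} W.~S. Kendall, Brownian couplings, convexity, and shy-ness, Electron. Commun. Probab. 14 (2009) 66--80.
\bibitem{LS} P.-L. Lions, A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, Comm. Pure Appl. Math. 37 (1984) 511--537.
\bibitem{MS} A. Marino, D. Scolozzi, Geodetiche con ostacolo, Boll. Un. Mat. Ital. B (6) 2 (1983) 1--31.
\bibitem{Moreau} J.~J. Moreau, Evolution problem associated with a moving convex set in a Hilbert space, J. Differential Equations 26 (1977) 347--374.
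\bibitem{Saisho} Y. Saisho, Stochastic differential equations for multi-dimensional domain with reflecting boundary, Probab. Theory Related Fields 74 (1987) 455--477.
\end{thebibliography}
}

\appendix
\section{Technical Proofs}

\subsection{Proof of Proposition \ref{prop-sweep}(b)}\label{app1}
Let $\xi=\Gamma(x,w)$ with $w$ $1$-Lipschitz. By the chain rule, $r(\xi)=z+\ell$, where
\[
z(t):=r(x)+\int_0^t\langle n(\xi(s)),w'(s)\rangle\,ds .
\]
The function $r(\xi)$ is nonnegative, and $\ell$ increases only on its zero set. Skorokhod's one-dimensional formula gives $\ell(t)=\sup_{s\leq t}\max\{-z(s),0\}$. Hence $\ell$ and $\xi$ are Lipschitz. For a.e.\ $t$ with $\xi(t)\in D$, we have $\xi'=w'$. For a.e.\ $t$ with $\xi(t)\in\bd D$, we have $(r\circ\xi)'=0$, so $\xi'=w'-\langle w',n(\xi)\rangle n(\xi)$. In both cases $\|\xi'\|\leq1$.\qed

\subsection{Proof of Lemma \ref{lem-short}}\label{app2}
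Suppose that $x\in\bd D$. Let $\zeta$ be a smooth function with values in $[0,1]$, supported in the collar and equal to $1$ near $\bd D$. Put
\[
\varphi(p):=\zeta(p)\langle\pi(p)-x,u\rangle,\qquad Q(p):=\zeta(p)\big(\|\pi(p)-x\|^2+r(p)^2\big)+1-\zeta(p).
\]
If $x\in D$, take instead $\zeta$ supported in $D$ and equal to $1$ near $x$, and put
\[
\varphi(p):=\zeta(p)\langle p-x,u\rangle,\qquad Q(p):=\zeta(p)\|p-x\|^2+1-\zeta(p).
\]
In both cases, $\varphi$ and $Q$ are smooth, vanish at $x$, and have zero normal derivative on $\bd D$. By It\^o's formula, $|\E\varphi(X_t)|+\E Q(X_t)\leq At$. On $C$ we have
\[
\|p-x\|^2\leq AQ(p),\qquad|\varphi(p)-\langle p-x,u\rangle|\leq A\|p-x\|^2 .
\]
The first assertion follows.

Now let $x\in\bd D$. It\^o's formula gives $r(X)=Z+\ell$, where
\[
Z_t:=\int_0^t\langle n(X_s),dB_s\rangle+\frac12\int_0^t\Delta r(X_s)\,ds .
\]
So $r(X)$ is the one-dimensional Skorokhod reflection of $Z$. Let $R$ be the reflection of the standard Brownian motion $\langle n(x),B\rangle$. The one-dimensional reflection map is $2$-Lipschitz in the supremum norm. By Doob's inequality and the first assertion,
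\[
\E|r(X_t)-R_t|^2\leq A\int_0^t\E\|n(X_s)-n(x)\|^2\,ds+At^2=O(t^2).
\]
The variable $R_t$ has the law of $\sqrt t\,|G|$. Hence the $L^{3/2}$ norm of $r(X_t)/\sqrt t$ converges to that of $G$, which is the second assertion.\qed

\end{document}
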